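\documentclass[12pt]{article}

\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage{fullpage,hyperref}
\usepackage{algorithm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\U}{\mathcal{U}}
\newcommand{\Sec}{\mathcal{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ts}{\tilde{s}}

\begin{document}

\title{Rational Secret Sharing with Constant Communication and Optimal Coalition Resistance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $n$-out-of-$n$ secret sharing among rational players who use private channels and may rush. For $n\ge3$, Dani, Movahedi and Saia gave an everlasting Nash equilibrium in which everyone learns the secret, with $O(\log n)$ expected bits per player and $O(\log n)$ expected latency. They asked whether a scalable mechanism can also resist coalitions.

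We give a mechanism with $O(1)$ expected bits per player and $O(1)$ expected latency that is an exact, everlasting equilibrium against every coalition of fewer than $n/2$ players. It never errs and uses no cryptographic assumption. All three bounds are optimal. We also determine the tradeoff between latency and the expected number $d$ of bits sent by the busiest player: up to constant factors in $d$, the best latency is $\Theta(\log n/\log d)$ throughout the range $2\le d\le n$, with the same resistance to coalitions.
\end{abstract}

\section{Introduction}

In rational secret sharing, a dealer splits a secret among players who will help to reconstruct it only if helping serves their interests~\cite{HT}. A player who has heard from everyone else may prefer to keep the secret to itself, so the reconstruction protocol must be designed as an equilibrium.

Most such protocols have every player talk to every other. Dani, Movahedi and Saia~\cite{DMS} showed that logarithmic communication per player and logarithmic latency are enough against a single deviating player. Coalitions are a particular threat to a sparse protocol like theirs, since a few players can surround a victim and control everything it hears. Assigning roles at random does not by itself help. An exact equilibrium must deter a coalition even after the luckiest assignment.

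In this paper we reduce both logarithms to constants, and at the same time tolerate every minority coalition. No exact equilibrium can in general tolerate more.

\subsection{The Problem}

We use the model of~\cite{DMS}. A dealer holds a secret $s$ from a finite set $\Sec$, gives a share to each of $n$ players, and leaves. Any $n-1$ shares together must be independent of $s$. The players then communicate in synchronous \emph{steps} over secure private point-to-point channels. Deviating players may \emph{rush}: they may read the messages sent to them in a step before choosing their own. Each player finally outputs a value, and \emph{learns} the secret if that value is $s$. Players are computationally unbounded and prefer learning to not learning.

Costs are measured when everyone follows the protocol. A message is a nonempty bit string and costs its length. The \emph{latency} is the expected number of steps until all players have halted. Besides the expected number of bits sent by each player, we consider the more demanding \emph{load},
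\[
\E\Big[\max_{v}\ (\text{number of bits sent by player } v)\Big],
\]
which is akin to the bottleneck complexity of~\cite{BJPY}.

\subsection{Related Work}

Halpern and Teague~\cite{HT} introduced the problem, along with the idea of hiding the round in which the secret appears. Their protocol and its early successors~\cite{GK,ADGH,LT} use simultaneous communication. Abraham, Dolev, Gonen and Halpern~\cite{ADGH} treat coalitions. Asharov and Lindell~\cite{AL} show that, with simultaneous communication and minority coalitions, the dealer need not know the utilities.

Several papers dispense with simultaneity. Kol and Naor~\cite{KN} give an information-theoretic everlasting $\epsilon$-Nash equilibrium over a broadcast channel, and rule out an exact equilibrium for two players. Ong, Parkes, Rosen and Vadhan~\cite{OPRV} use broadcast and assume that some players are unconditionally honest. Fuchsbauer, Katz and Naccache~\cite{FKN} resist large coalitions over point-to-point channels, with a computational notion of equilibrium. Kawachi, Okamoto, Tanaka and Yasunaga~\cite{KOTY} resist minority coalitions in an expected constant number of broadcast rounds, by calling a slower rational protocol only rarely. We use that idea too. Run over private channels, all these protocols need $\Omega(n)$ messages per player.

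The closest work is~\cite{DMS}, which strengthens the $\epsilon$-Nash equilibrium of~\cite{DMRS}. Its Theorem~1 gives, for $n\ge3$, an everlasting Nash equilibrium in which all players learn the secret, with $O(\log n)$ expected bits per player and latency $O(\log n)$. We know of no later improvement of these bounds, and of no answer to the closing question of~\cite{DMS} on scalable mechanisms that resist coalitions.

\subsection{Our Results}

Our hypothesis on utilities is that of~\cite{DMS}: playing must be better than guessing the secret outright. It is stated in \eqref{eq:delta} below. The distribution of the secret and the utility ratio $\U$ defined there are fixed as $n$ grows; Section~\ref{sec:remarks} gives the dependence on them. An equilibrium is $k$-resilient if it withstands coalitions of at most $k$ players, so $k=1$ is a Nash equilibrium.

\begin{theorem}\label{thm:main}
Fix $0<\epsilon\le1$. For every $n\ge3$ there is a protocol for rational $n$-out-of-$n$ secret sharing such that:
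\begin{itemize}
\item All players learn the secret with probability $1$, and the protocol is an everlasting $k$-resilient equilibrium for every $k<n/2$.
\item Each player sends $O(1)$ bits in expectation, the latency is $O(1)$, and the load is $O(n^{\epsilon})$.
\end{itemize}
\end{theorem}

In this protocol a few randomly chosen players do more work than the rest. The next theorem spreads the work as evenly as desired.

\begin{theorem}\label{thm:load}
For every $n\ge3$ and every integer $2\le d\le n$, there is a protocol with the first property of Theorem~\ref{thm:main}, load $O(d)$ and latency $O(\log n/\log d)$.
\end{theorem}

With $d=2$, even the busiest player sends an expected $O(1)$ bits, at the latency of~\cite{DMS}. Both theorems are best possible.

\begin{theorem}\label{thm:lower}
Consider any $n$-out-of-$n$ protocol in which all players learn the secret with probability $1$.
\begin{enumerate}
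\item[(a)] Each player sends $\Omega(1)$ bits in expectation.
\item[(b)] If the load is at most $d$, where $d\ge2$, then the latency is $\Omega(\log n/\log d)$.
\item[(c)] If the players are competitive, then the protocol is not $\lceil n/2\rceil$-resilient.
\end{enumerate}
\end{theorem}

By (b), constant latency forces load $n^{\Omega(1)}$. The lower bounds use familiar arguments, and (c) is the two-player obstruction of~\cite{KN} applied to two halves of the players. Our main contribution is the protocols that meet them.

\subsection{Our Approach}

As in earlier work, each round delivers a candidate for the secret, and one unknown round is definitive. As in~\cite{DMS}, shares are combined up a tree and the result is sent back down. We add three ingredients.

First, we do not authenticate the candidates. Instead, a player's contribution to a round is a random affine function of what it recorded in earlier rounds. If even one honest player records something wrong, no later candidate can be recovered by anyone.

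Second, a fake round is revealed by one random \emph{objector}, who holds evidence that it is fake. Silence means that the candidate is the secret. A coalition that does not contain the objector learns little from this fact, since the objector is more likely than not to be honest.

A coalition can still forge an objection in the definitive round and lead the others away from the secret. Cheap evidence can be forged with positive probability, and a coalition that is sure of the secret loses nothing by trying. The third ingredient removes this incentive. The objector must speak in a time slot chosen by the dealer. Later slots are chosen more rarely, so they can afford stronger evidence. The chance of a successful forgery in one slot is at most about the chance that a true objection is due in the next, in which case the attempt destroys the secret. In the last slot forgery is impossible.

Finally, shares are finite, so the dealer's rounds can run out. In this rare event the players generate further rounds themselves, using all-to-all communication.

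\subsection{Paper Organization}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:alg} describes the mechanism, and Section~\ref{sec:analysis} proves Theorems~\ref{thm:main} and~\ref{thm:load}. Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}. Section~\ref{sec:absent} notes a consequence for absent players, and Section~\ref{sec:conclusion} lists open problems.

\section{Notation and Preliminaries}\label{sec:prelim}

The players are $[n]=\{1,\dots,n\}$. Logarithms are to base $2$. Shares, and the coins used in any one step, range over countable sets. The secret has a publicly known distribution $\D$ with support $\Sec$, and $p^*=\max_s\D(s)<1$. The setting of~\cite{DMS} is $p^*=1/|\Sec|$.

\subsection{Utility Functions}

The outcome of the game is the set $R$ of players who learn the secret, and player $v$ receives utility $u_v(R)$. Following~\cite{KN,DMS}, put
\[
U_v^+=\max_{R\ni v}u_v(R),\qquad U_v=\min_{R\ni v}u_v(R),\qquad U_v^-=\max_{R\not\ni v}u_v(R).
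\]
We assume $U_v>U_v^-$, let $\U=\max_v (U_v^+-U_v^-)/(U_v-U_v^-)\ge1$, and assume
\begin{equation}\label{eq:delta}
\delta:=\frac1{\U}-p^*>0 .
\end{equation}
For a uniform secret this is the condition $\U<|\Sec|$ of~\cite{DMS}. The players are \emph{competitive} if $u_v(R)>u_v([n])$ whenever $v\in R\ne[n]$. Our protocols do not assume this.

\subsection{Game Theoretic Concepts}

A coalition $K$ is a nonempty set of players, fixed before the deal. Its members pool their shares, coins and received messages, which form its \emph{view}. They act jointly and, as in~\cite{FKN}, output a common guess. (Otherwise one member could reward another by deliberately answering wrongly.) The players in $H=[n]\setminus K$ follow the protocol and are called \emph{honest}. An honest player \emph{errs} if it does not output $s$.

A protocol is a \emph{$k$-resilient equilibrium} if no deviation by a coalition of size at most $k$ raises the expected utility of any of its members~\cite{ADGH}. It is \emph{everlasting}~\cite{KN} if this remains true conditioned on any view that the coalition can reach while everyone follows the protocol.

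From here to the end of Section~\ref{sec:analysis}, $k=\lfloor (n-1)/2\rfloor$ and $|K|\le k$. Thus $|H|>n/2$ and $|H|\ge k+1$.

\subsection{Polynomial Sharing}\label{sec:poly}

Identify the players with distinct nonzero elements of a finite field. To \emph{share} $x$ is to pick a uniform polynomial of degree at most $k$ with constant term $x$ and give each player $v$ its value at $v$~\cite{Shamir}. Any $k$ shares are uniform and independent of $x$.

To \emph{open} a value, each player sends its share to everyone. A player obtains $x$ if all $n$ shares arrive and lie on a polynomial of degree at most $k$ with constant term $x$. Otherwise it quits. The honest shares are \emph{consistent} if they lie on a polynomial of degree at most $k$. Since $|H|\ge k+1$, this polynomial is unique, and each honest player either obtains its constant term or quits. If the honest shares are inconsistent, every honest player who tries to open them quits.

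\section{Algorithm for All Players Present}\label{sec:alg}

Theorems~\ref{thm:main} and~\ref{thm:load} use the same mechanism with different parameters. We describe its components first.

\subsection{Communication Trees and Alarms}

The \emph{$d$-tree} has the players as its nodes, in breadth-first order, with up to $d$ children per node. Its depth is at most $\lceil\log n/\log d\rceil$. To \emph{sum} bit strings held by the players, partial sums modulo $2$ are passed up the tree and the total is passed down. Every use of a tree follows a fixed schedule, one level per step.

Each player keeps a \emph{candidate}, initially an arbitrary fixed value. A player that \emph{quits} outputs its candidate, sends an \emph{alarm} to everyone in the next step, and stops. A player quits if it receives an alarm, or if a message due to it in a sum, a sharing or an opening is missing or malformed. Messages for which the protocol has no rule are ignored. We will often use the following fact.
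\begin{quote}
If an honest player has quit by the end of a step, then every honest player has produced its output by the end of the next step.
\end{quote}
No alarm is sent when everyone follows the protocol.

\subsection{Testing an Objection}

A \emph{test} consists of two ways to deal data, \emph{live} and \emph{blank}, and a subprotocol with a fixed constant number of steps. Live data tells one uniformly random player that it is the objector. Blank data has no objector. Each player enters the subprotocol having either \emph{heard} an objection or not. The test has \emph{error} $\eta$ if the following hold for every coalition $K$.

\begin{enumerate}
\item[(T1)] Suppose everyone follows the protocol. If the data is live and everyone has heard, nobody quits. If it is blank and nobody has heard, nobody quits and nothing is sent.
\item[(T2)] Every value $x$ of the coalition's data satisfies $\Pr_{\rm live}[x]\ge\frac14\Pr_{\rm blank}[x]$.
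\item[(T3)] Let the data be blank. Let the coalition, knowing only its own data, choose the nonempty set $M\subseteq H$ of honest players who have heard, and then act arbitrarily. The probability that no honest player has quit by the end of the test is at most $\eta$.
\end{enumerate}

We use three tests. A \emph{ping} is a message of constant length.

\paragraph{The exact test.}
The dealer shares $1$ in the live case and $0$ in the blank case, over a field of size $O(n)$. The players who have heard open this value, and quit unless they obtain $1$.

\paragraph{The audit test with integer parameter $\lambda\ge1$.}
In both cases, each player is independently made an \emph{auditor} with probability $\min\{1,4\lambda/n\}$, and each auditor gets a uniform $\lambda$-bit password. In the live case the objector also gets the list of auditors and their passwords.

The objector sends each auditor its password. In the same step, every player who has heard pings $3\lambda$ independent uniformly random players. A player who is pinged but has not heard quits. An auditor who has heard quits unless it receives exactly one password, and that password is its own.

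\paragraph{The address test.}
Here a player's password is the \emph{identity} of the player who must ping it. The test is defined for sufficiently large $n$. Let $\ell=\lceil\log^2n\rceil$ and $\nu=\lceil2n/\ell\rceil$, and call players $1,\dots,\nu$ \emph{hubs}. Choose a prime $n<p\le2n$, put $Q=p^\ell$, and identify $\F_p^\ell$ with the field $\F_Q$ as a vector space. For $P\subseteq[n]\subset\F_p$ define
\[
\sigma(P)=\Big(\sum_{u\in P}u,\ \sum_{u\in P}u^2,\ \dots,\ \sum_{u\in P}u^\ell\Big)\in\F_Q .
\]
The test runs two independent copies of the following in parallel, with a common objector.

Each player $v$ is privately given a uniformly random hub $w(v)$. The \emph{list} of hub $i$ is $w^{-1}(i)$. Let $e_i\in\F_p^\ell$ consist of the first $\ell$ names on this list, padded with zeros. For each hub $i$ the dealer picks six sets $P_{i,1},\dots,P_{i,6}$, putting each player in each set independently with probability $4\ell/n$. A player is told only which sets it belongs to. The key of hub $i$ is
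\[
\kappa_i=\sigma(P_{i,1})\sigma(P_{i,2})+\sigma(P_{i,3})\sigma(P_{i,4})+\sigma(P_{i,5})\sigma(P_{i,6}).
\]
In the live case hub $i$ is given $e_i+\kappa_i$, and the objector is given any names beyond the first $\ell$ on each list. In the blank case hub $i$ is given an independent uniform element of $\F_Q$.

Only players who have heard take part. In the first step, each member of $P_{i,a}$ sends the label $a$ to hub $i$, and the objector sends any excess names to their hubs. In the second step, each hub computes its key from the identities of the senders, decrypts its list, and pings the players on it. Player $v$ quits unless $w(v)$ is the one and only hub that pings it.

\subsection{Our Algorithm}

The parameters are a number $J$ of \emph{slots}, arities $d_1,\dots,d_J\ge2$, tests with errors $\eta_1,\dots,\eta_J$, and positive probabilities $\pi_1,\dots,\pi_J$ with sum $1$. We require
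\begin{equation}\label{eq:param}
\pi_1\ge\tfrac12,\qquad \eta_j\le\pi_{j+1}\quad(1\le j<J),\qquad \eta_J=0 .
\end{equation}
Let $q$ be the least power of two that is at least $\max\{n+1,\,2|\Sec|,\,3/\delta\}$, and set
\[
\beta=\delta/9,\qquad T=\lceil 4\beta^{-1}\ln q\rceil .
\]
Since $q\ge2|\Sec|$, we can fix a map $\varphi:\F_q\to\Sec$ with $|\varphi^{-1}(s)|\ge q\D(s)/2$ for all $s$. If $\ts$ is uniform in $\varphi^{-1}(s)$ and $s$ is drawn from $\D$, then
\begin{equation}\label{eq:flat}
\Pr[\ts=x]\le2/q\qquad\text{for every }x\in\F_q .
\end{equation}
Let $L_1,\dots,L_n\in\F_q$ be the Lagrange coefficients with $f(0)=\sum_vL_vf(v)$ whenever $\deg f<n$. They are all nonzero. Elements of $\Sec$, $\F_q$ and $[J]\cup\{\infty\}$ are written as bit strings of fixed lengths.

Algorithms~\ref{alg:dealer} and~\ref{alg:player} give the protocols of the dealer and the players. The value $\theta_t$ is the slot in which the objection to round $t$ is due, and $X$ is the definitive round. Round $T+1$ is the \emph{endgame}, given in Algorithm~\ref{alg:end}. It is assembled from standard tools: a one-time authentication tag~\cite{WC,RB}, multiplication of shared values~\cite{BGW}, and random multiplication triples~\cite{Beaver} checked by cut-and-choose.

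\begin{algorithm}[htbp]
\caption{Dealer's protocol}\label{alg:dealer}
\begin{enumerate}
\item Draw $\theta_1,\dots,\theta_T$ independently, each equal to $\infty$ with probability $\beta$ and to $j\in[J]$ with probability $(1-\beta)\pi_j$. Let $X$ be the first $t$ with $\theta_t=\infty$, or $T+1$ if there is none.
\item For each $t\le T$, let $z_t=s$ if $t=X$, and otherwise draw $z_t$ afresh from $\D$. For each $j\in[J]$ deal fresh data for test $j$, live if $\theta_t=j$ and blank otherwise.
\item Pick $\ts\in\varphi^{-1}(s)$ and $\mu,\alpha,\alpha'\in\F_q$ uniformly. Share $\alpha$, $\alpha'$ and $\ts+\mu$. Put $z_{T+1}=(\mu,\tau)$, where $\tau=\alpha\mu+\alpha'$.
\item For each $t\le T+1$, let $h_t$ be the bit string $(z_1,\theta_1,\dots,z_{t-1},\theta_{t-1})$. Choose $\F_2$-affine maps $g_{1,t},\dots,g_{n,t}$ from $\{0,1\}^{|h_t|}$ to $\{0,1\}^{|z_t|}$, uniformly subject to
\[
\textstyle\sum_v g_{v,t}(h_t)=z_t ,
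\]
and give $g_{v,t}$ to player $v$.
\end{enumerate}
\end{algorithm}

\begin{algorithm}[htbp]
\caption{Protocol for player $v$ in round $t\le T$}\label{alg:player}
The player keeps a \emph{history}, which is empty at the start of round $1$.
\begin{enumerate}
\item \emph{Delivery.} Evaluate $g_{v,t}$ at your history, and sum these values on the $d_1$-tree. Record the result: make it your candidate and append it to your history.
\item For $j=1,\dots,J$, run \emph{slot $j$}:
\begin{enumerate}
\item The objector for this slot, if any, pings the root. The root hears an objection if anyone pings it. A player who hears pings its children in the $d_j$-tree, who thereby hear.
\item Run test $j$. Then wait one step for alarms.
\item If you heard in this slot, append $j$ to your history and begin round $t+1$.
\end{enumerate}
\item If you heard in no slot, output your candidate and halt silently.
\end{enumerate}
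\end{algorithm}

\begin{algorithm}[htbp]
\caption{Protocol for player $v$ in round $T+1$ (the endgame)}\label{alg:end}
\begin{enumerate}
\item Evaluate $g_{v,T+1}$ at your history and sum on the $d_1$-tree, obtaining $(\mu',\tau')$.
\item \emph{Mask check.} Open $\alpha$ and $\alpha'$, and quit unless $\tau'=\alpha\mu'+\alpha'$. Subtract $\mu'$ from your share of $\ts+\mu$ to get your share of $\ts$.
\item Repeat the following \emph{iteration}.
\begin{enumerate}
\item Share three fresh uniform elements of $\F_q$. Add up the corresponding shares from all players, obtaining shares $a_v,b_v,r_v$ of values $a,b,r$.
\item Share $a_vb_v$. Your share of $c$ is $\sum_uL_uc_{u,v}$, where $c_{u,v}$ is the share just received from $u$.
\item Open $r$.
\item If $r\ne0$, open $a,b,c$ and quit unless $c=ab$.
\item If $r=0$, open $y=\ts+c$ and make $\varphi(y)$ your candidate. In the next step open $a$. If $a=0$, output your candidate and halt.
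\end{enumerate}
\end{enumerate}
\end{algorithm}

\section{Analysis of Algorithm for All Players Present}\label{sec:analysis}

We first verify the three tests. We then show that any parameters satisfying \eqref{eq:param} give an equilibrium, and finally choose parameters and count costs.

\begin{lemma}\label{lem:tests}
The exact test has error $0$ and load $O(n\log n)$. The audit test has error $2^{1-\lambda}$ and load $O(\lambda^2)$.
\end{lemma}
\begin{proof}
Property (T1) is immediate. In both tests the objector is honest with probability more than $1/2$, and in that case the coalition's live data has the blank distribution. This gives (T2). In the blank exact test the honest shares determine the value $0$, so every honest player who has heard quits.

For (T3) in the audit test, one of $H\setminus M$ and $M$ has at least $n/4$ members. In the first case, the pings of a fixed player of $M$ all miss $H\setminus M$ with probability at most $(3/4)^{3\lambda}\le2^{-\lambda}$. In the second, $M$ contains no auditor with probability at most $e^{-\lambda}$. If it does contain one, the password of the first is independent of everything sent, so that auditor is satisfied with probability at most $2^{-\lambda}$.

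The bound on the load of the exact test is clear. In the audit test the objector sends an expected $O(\lambda)$ passwords, and each player sends $3\lambda$ pings.
\end{proof}

\begin{lemma}\label{lem:address}
For sufficiently large $n$, the address test has error $\nu^{-2}$ and load $O(\log^2n)$, and the players send an expected $O(n)$ bits in total.
\end{lemma}
\begin{proof}
Property (T1) is immediate. For (T3), fix $v\in M$. In the blank case its two hubs are uniform and independent of all other data, and they affect nothing before its final check. It therefore passes with probability at most $\nu^{-2}$.

For (T2), condition on all the values $w(v)$ and on the intersection of every set $P_{i,a}$ with $K$. We claim that each key satisfies
\begin{equation}\label{eq:key}
\Pr[\kappa_i=x]\ge(1-n^{-2})/Q\qquad\text{for all }x\in\F_Q .
\end{equation}
Let $P$ be one of its six sets. The size of $P\cap H$ is binomial with mean between $2\ell$ and $4\ell$. By the Chernoff bound it lies in $[\ell,8\ell]$ except with probability $e^{-\Omega(\ell)}$. Condition on six sizes in this range; the six sets remain independent. List $P\cap H$ in random order and reveal all but the last $\ell$ members. These last members form a uniform $\ell$-subset of at least $n/2-7\ell\ge n/4$ players. Since $p>\ell$, Newton's identities show that $\sigma$ is injective on $\ell$-subsets. Also $\sigma$ is additive over disjoint unions. Hence, for large $n$, no value of $\sigma(P)$ has probability above
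\[
\binom{\lceil n/4\rceil}{\ell}^{-1}\le(4\ell/n)^\ell\le(2n)^{-0.9\ell}\le Q^{-0.9}.
\]

We now use the usual character estimate for two independent sources (cf.~\cite{CG}). Let $\chi$ be a nontrivial additive character of $\F_Q$. The matrix $(\chi(xx'))_{x,x'}$ has orthogonal rows of norm $\sqrt Q$. The probability vectors $f,f'$ of $\sigma(P_{i,1})$ and $\sigma(P_{i,2})$ have Euclidean norm at most $Q^{-0.45}$, so
\[
\big|\E\,\chi\big(\sigma(P_{i,1})\sigma(P_{i,2})\big)\big|\le\sqrt Q\,\|f\|_2\|f'\|_2\le Q^{-0.4}.
\]
The three products in $\kappa_i$ are independent, so $|\E\chi(\kappa_i)|\le Q^{-1.2}$. By Fourier inversion, each value of $\kappa_i$ has probability at least $(1-Q^{-0.2})/Q$. Removing the conditioning on the sizes costs a factor $1-e^{-\Omega(\ell)}$, which proves \eqref{eq:key}.

The $2\nu\le 2n$ keys are independent. So every tuple of values given to the hubs has at least $(1-n^{-2})^{2n}\ge1/2$ times its probability in the blank case. Independently, the objector is honest with probability more than $1/2$. This proves (T2).

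Each player sends an expected $12\nu\cdot4\ell/n=O(1)$ labels, and the hubs send $2n$ pings in all. A list has expected length at most $\ell/2$. By Chernoff and union bounds, except with probability $n^{-\omega(1)}$ no list is longer than $\ell$ and no player sends more than $\ell$ labels. The cost is always polynomial in $n$, so the exceptional event contributes $o(1)$ to both bounds.
\end{proof}

Now fix parameters satisfying \eqref{eq:param}, a coalition $K$, and a strategy for it. Call round $t$ \emph{unlocked} if every honest player begins it with history $h_t$. A player's history determines the step at which it begins a round, so the honest players begin an unlocked round together. Round $1$ is unlocked, and if a round is unlocked then so are all earlier ones. Let $N$ be the last unlocked round. No player ever appends the slot number $\infty$, so $N\le X$. We tell the coalition $z_t$ as soon as round $t$ is unlocked, which can only help it.

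The next lemma says that a round that is not unlocked reveals nothing.

\begin{lemma}\label{lem:lock}
Condition on the choices in steps 1--3 of Algorithm~\ref{alg:dealer}. The maps of any $n-1$ players are independent and uniform. Moreover, the execution has the same distribution if the coalition is given uniform maps and each honest evaluation of a map returns a fresh uniform string, with one exception: in an unlocked round $t$, the last honest evaluation returns the value that makes $\sum_vg_{v,t}(h_t)=z_t$.
\end{lemma}
\begin{proof}
Write $g_{v,t}(h)=x_{v,t}+G_{v,t}(h-h_t)$. The matrices $G_{v,t}$ are uniform, and independent of each other and of the $x_{v,t}$. Independently for each $t$, the strings $x_{v,t}$ are uniform subject to having sum $z_t$, so any $n-1$ of them are independent and uniform. This proves the first claim.

An honest player evaluates each map at most once. At $h_t$ the value is $x_{v,t}$. At any other point, $G_{v,t}$ makes the value uniform and independent of everything else used in the execution. So the constraint on the sum matters only when all honest players evaluate at $h_t$, and then only for the last of them (breaking ties by name).
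\end{proof}

From now on we work with the execution described in Lemma~\ref{lem:lock}.

Suppose that round $T+1$ is unlocked. Call an iteration \emph{prepared} if no honest player has quit by the end of its step (b) and the honest shares of $r$ are consistent. In an iteration that is not prepared, all honest players have quit by the end of step (c). Call a prepared iteration \emph{valid} if the honest shares of each of $a,b,c$ are consistent and $c=ab$. In an invalid prepared iteration with $r\ne0$, all honest players have quit by the end of step (d).

\begin{lemma}\label{lem:triple}
Consider a prepared iteration. Condition on everything before it and on the coalition's view at the end of step (b). Then validity is determined, and $r$ is uniform. If the iteration is valid, then $(a,b,r)$ is uniform, and the values on $K$ of the polynomials sharing $a,b,r,c$ are determined by the view. Given also $(a,b,r)$, these four polynomials are independent and uniform subject to those values and their constant terms.
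\end{lemma}
\begin{proof}
In steps (a) and (b) the coalition sees at most $k$ shares of each honest polynomial. These are uniform and independent of its constant term. So the constant terms chosen by honest players in step (a) remain independent and uniform. Each honest polynomial remains uniform subject to its constant term and its values on $K$.

The honest shares of $a$ are consistent exactly when the coalition's total contributions to them lie on a polynomial $A_K$ of degree at most $k$. This condition, and $A_K$, are determined by the view. The polynomial $A$ sharing $a$ is then $A_K$ plus the honest players' polynomials. The same holds for $r$, and for the polynomial $B$ sharing $b$. Likewise the polynomial sharing $c$, if there is one, is $C=C_K+\sum_{v\in H}L_vC_v$. Here $C_v$ is the polynomial chosen by $v$ in step (b), and $C_K$ is determined by the view. Since $\deg AB\le2k<n$,
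\[
c-ab=C_K(0)-\sum_{u\in K}L_uA(u)B(u),
\]
which is also determined by the view. Finally, each of the four polynomials contains its own honest polynomial with a nonzero coefficient, which gives the stated distributions.
\end{proof}

We say that the secret becomes \emph{exposed} at the first occurrence of one of the following events.
\begin{enumerate}
\item[(E1)] $X\le T$ and round $X$ is unlocked.
\item[(E2)] Round $T+1$ is unlocked, some honest player obtains $\mu'\ne\mu$, and no honest player has quit by the end of the mask check.
\item[(E3)] Round $T+1$ is unlocked, and step (c) ends in a prepared iteration with $r=0$ that either is invalid or has $a=0$.
\end{enumerate}
Let $\mathcal N$ be the event that the secret is never exposed. We will show that on $\mathcal N$ the coalition can only guess, and that it cannot cheat the honest players without a much larger risk of $\mathcal N$.

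\begin{lemma}\label{lem:blind}
Stop the execution at exposure, if that occurs. The joint distribution of the stopping time, the coalition's view, and the honest players' histories, values $\mu'$ and quitting times does not depend on $\ts$. In particular,
\[
\Pr[\mathcal N\text{ and the coalition outputs }s]\le p^*\Pr[\mathcal N].
\]
\end{lemma}
\begin{proof}
As long as round $X$ is not unlocked, the execution uses only fresh randomness, the $\theta_t$, the test data, the $z_t$ with $t<X$, and the dealer's three polynomials from step 3. These are jointly independent of $\ts$, because $\mu$ is uniform. This covers all executions except those in which round $T+1$ is unlocked.

In those executions, no honest player uses the three polynomials before round $T+1$. Apart from the openings of $y$, the execution uses only fresh randomness, the $\theta_t$, the test data, $z_1,\dots,z_T$, the mask $\mu$, the polynomials for $\alpha$ and $\alpha'$, and the coalition's shares of $\ts+\mu$. Given $X=T+1$, these too are jointly independent of $\ts$.

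Before exposure, an honest player opens $y$ only in a valid iteration with $r=0$ and $a\ne0$, and only if all honest players have $\mu'=\mu$. The opening reveals at most the polynomial $Z+C$, where $Z$ shares $\ts$ and $C$ shares $c$. Since $b$ is uniform and is never opened, $c=ab$ is uniform. By Lemma~\ref{lem:triple}, $Z+C$ is then uniform subject to its values on $K$, which the coalition already knows. It is also independent of the polynomials for $a$ and $r$. So its conditional distribution does not depend on $\ts$.

It follows that $f(g)=\Pr[\mathcal N\text{ and the coalition outputs }g\mid s]$ does not depend on $s$. The probability in the statement is $\sum_g\D(g)f(g)\le p^*\Pr[\mathcal N]$.
\end{proof}

The next lemma is the heart of the analysis. It charges cheating in a definitive round to the same behavior in a fake round whose objection is due one slot later.

\begin{lemma}\label{lem:round}
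For every $t\le T$,
\[
\Pr[N=X=t\text{ and some honest player errs}]\le\delta\,\Pr[N=t<X].
\]
\end{lemma}
\begin{proof}
Write $\Pr_\theta$ for probability conditioned on $\theta_t=\theta$. Let $E_0$ be the event that round $t$ is unlocked and some honest player does not record $z_t$ in its delivery. For $1\le j\le J$, let $E_j$ be the event that round $t$ is unlocked, all honest players record $z_t$, and $j$ is the first slot of the round in which an honest player hears. Put $\eta_0=1$. By \eqref{eq:param}, $\eta_j\le2\pi_{j+1}$ for $0\le j<J$.

Suppose first that $\theta_t=\infty$ and round $t$ is unlocked, so that $z_t=s$. If none of $E_0,\dots,E_J$ occurs, every honest player outputs $s$. Suppose $E_j$ occurs with $j\ge1$. If some honest player has quit by the end of test $j$, then all have quit by the end of the waiting step, with candidate $s$. No honest player uses its data for this test before the test begins, so (T3) applies. Hence
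\begin{equation}\label{eq:real}
\Pr\nolimits_\infty[\text{round $t$ is unlocked and some honest player errs}]\le\sum_{j=0}^{J-1}\eta_j\Pr\nolimits_\infty[E_j].
\end{equation}

Next we claim that
\begin{equation}\label{eq:compare}
\Pr\nolimits_{j+1}[E_j]\ge\tfrac14\Pr\nolimits_\infty[E_j]\qquad(0\le j<J).
\end{equation}
To decide whether $E_j$ occurs, run the execution until just before slot $j+1$ of round $t$. Stop early, with the answer no, if an honest player leaves a round $t'<t$ with a history other than $h_{t'+1}$, or hears in a slot of round $t$ before slot $j$. Besides fresh randomness, this uses only:
\begin{itemize}
\item $\theta_1,\dots,\theta_{t-1}$ and $z_1,\dots,z_t$;
\item the test data of all slots that precede slot $j+1$ of round $t$;
\item the coalition's part of the remaining test data and of the three polynomials.
\end{itemize}
Whatever the values of $\theta_1,\dots,\theta_T$, the values $z_1,\dots,z_T$ are independent samples of $\D$, and the coalition's shares of the three polynomials are uniform and independent of them. So the listed variables have the same joint distribution under $\Pr_{j+1}$ and $\Pr_\infty$, except for the coalition's data for slot $j+1$ of round $t$. That data is independent of the rest, and is live in one case and blank in the other. Thus (T2) gives \eqref{eq:compare}.

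Finally, suppose that $\theta_t=j+1$ and $E_j$ occurs. If $j=0$, some honest player has quit or recorded a wrong value. If $j\ge1$, some honest player quits or appends the wrong slot number $j$. Either way round $t+1$ is not unlocked, so $N=t<X$. By \eqref{eq:real} and \eqref{eq:compare}, the left side in the lemma is at most
\[
\beta\sum_{j=0}^{J-1}\eta_j\Pr\nolimits_\infty[E_j]
\le8\beta\sum_{j=0}^{J-1}\pi_{j+1}\Pr\nolimits_{j+1}[E_j]
\le\frac{8\beta}{1-\beta}\Pr[N=t<X].
\]
Since $\beta=\delta/9\le1/9$, the last factor $8\beta/(1-\beta)$ is at most $\delta$.
\end{proof}

\begin{lemma}\label{lem:charge}
$\Pr[\text{the secret is exposed and some honest player errs}]\le\delta\,\Pr[\mathcal N]$.
\end{lemma}
\begin{proof}
We split the event according to how and when exposure occurs. We bound the probability of each part by $\delta$ times that of a subevent of $\mathcal N$, and these subevents will be pairwise disjoint. Lemma~\ref{lem:round} does this for (E1), using the subevents $\{N=t<X\}$ with $t\le T$. In the remaining cases $N=T+1$. Note that $2/(q-1)\le\delta$.

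\emph{A wrong mask.} Condition on an execution, up to the end of step 1 of the endgame, in which some honest player obtains $(\mu',\tau')$ with $\mu'\ne\mu$. Here we condition only on the variables used so far. The value $\alpha$ is still uniform, since $\alpha'$ hides it in $\tau$. That player can pass the check only if $\tau'-\tau=\alpha(\mu'-\mu)$, which has probability $1/q$. Otherwise it quits, no iteration is prepared, and $\mathcal N$ occurs. The ratio of the two probabilities is at most $1/(q-1)$.

\emph{An invalid iteration.} Condition on iteration $i$ being reached without exposure, and being prepared and invalid. By Lemma~\ref{lem:triple}, $r=0$ with probability $1/q$. Otherwise all honest players quit in this iteration, and $\mathcal N$ occurs. The ratio is $1/(q-1)$.

\emph{A valid iteration.} Condition on iteration $i$ being reached without exposure, and being valid with $r=0$. Condition also on the coalition's view at the end of step (c). Let $G$ be the event that some honest player has quit by the end of the step that opens $y$. If $a=0$ and $G$ fails, every honest player has candidate $\varphi(\ts)=s$ and outputs it in the next step. If $a\ne0$ and $G$ holds, all honest players quit in this iteration and $\mathcal N$ occurs. So it suffices to compare $\Pr[a=0,\,G]$ with $\Pr[a\ne0,\,G]$.

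By Lemmas~\ref{lem:triple} and~\ref{lem:blind}, $\ts$ still has its original distribution, and $(a,b)$ is uniform and independent of it. By \eqref{eq:flat}, for every $x\in\F_q$,
\[
\Pr[a=0,\ y=x]\le\frac2{q^2},\qquad \Pr[a\ne0,\ y=x]=\frac{q-1}{q^2}.
\]
Given $y$ and $a$, the opened polynomial $Z+C$ is uniform subject to its constant term $y$ and its known values on $K$. The coalition's messages up to and including this step decide $G$. Hence $G$ is independent of $a$ given $y$, and $\Pr[a=0,\,G]\le\frac2{q-1}\Pr[a\ne0,\,G]$.

The subevents of $\mathcal N$ used here differ in the value of $N$, in the number of prepared iterations, or in the validity of the last one. So they are disjoint, and summing proves the lemma.
\end{proof}

\begin{proposition}\label{prop:eq}
Assume \eqref{eq:param}. Then any $n-1$ shares are independent of the secret, all players learn the secret with probability $1$ when they follow the protocol, and the protocol is an everlasting $k$-resilient equilibrium. Moreover, a deviation that changes the outcome with positive probability strictly lowers the expected utility of every member of the coalition.
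\end{proposition}
\begin{proof}
By Lemma~\ref{lem:lock}, the maps of $n-1$ players are independent of everything chosen in steps 1--3 of Algorithm~\ref{alg:dealer}. The test data and the three polynomials are jointly independent of $s$. This proves the first claim.

Suppose everyone follows the protocol. By (T1), in each round $t<X$ all players record $z_t$ and leave in slot $\theta_t$. If $X\le T$, they record $s$ in round $X$, hear nothing, and output it. Otherwise they pass the mask check, and every iteration has $c=ab$. With probability $1$ some iteration has $r=a=0$, and then all output $\varphi(\ts)=s$.

Now consider a deviation by $K$. Let $W$ be the event that the coalition outputs $s$ and some honest player errs. Let $F$ be the event that the coalition does not output $s$. Outside $W\cup F$ everyone learns the secret. Since $u_v([n])\ge U_v$, the expected gain of $v\in K$ is at most
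\begin{equation}\label{eq:gain}
(U_v^+-U_v)\Pr[W]-(U_v-U_v^-)\Pr[F]\le(U_v-U_v^-)\big((\U-1)\Pr[W]-\Pr[F]\big).
\end{equation}
Lemmas~\ref{lem:blind} and~\ref{lem:charge} give
\[
\Pr[W]\le(p^*+\delta)\Pr[\mathcal N]=\frac{\Pr[\mathcal N]}{\U},\qquad
\Pr[F]\ge(1-p^*)\Pr[\mathcal N].
\]
Therefore $(\U-1)\Pr[W]-\Pr[F]\le-\delta\Pr[\mathcal N]\le0$. The gain is strictly negative if $\Pr[\mathcal N]>0$. If $\Pr[\mathcal N]=0$, then $\Pr[W]=0$, and by \eqref{eq:gain} the gain is strictly negative unless $\Pr[F]=0$ as well.

Every view that the coalition can reach under the protocol has positive probability. If deviating after some such view were profitable, then the strategy that deviates only after that view would be profitable from the start. So the equilibrium is everlasting.
\end{proof}

It remains to choose parameters. In both cases the endgame is negligible. It has $q^2$ iterations in expectation, each taking $O(1)$ steps and $O(n\log q)$ bits per player, so its load and latency are $O(q^4)$. It is reached with probability $(1-\beta)^T\le q^{-4}$. The expected number of earlier rounds is at most $1/\beta=O(1)$, and whether round $t$ is reached is independent of $\theta_t$ and of that round's test data. So it is enough to bound the expected cost of one round. In a round, slot $j$ carries messages with probability at most $\pi_j$.

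\begin{proof}[Proof of Theorem~\ref{thm:load}]
Let $d_j=d^{2^{j-1}}$, and let $J$ be the least $j\ge2$ with $d_j\ge n$. Put $\pi_j=d_j^{-2}$ for $2\le j\le J$. These sum to less than $1/2$, and $\pi_1$ is the remainder. For $j<J$ use the audit test with $\lambda_j=1+\lceil4\log d_j\rceil$, whose error is at most $d_j^{-4}=\pi_{j+1}$. In slot $J$ use the exact test. Then \eqref{eq:param} holds and Proposition~\ref{prop:eq} applies.

Delivery has load $O(d)$. By Lemma~\ref{lem:tests}, the slots add
\[
\sum_{j<J}\pi_j\,O(d_j+\lambda_j^2)+\pi_J\,O(n\log n)=O(d)+\sum_{j\ge2}O(1/d_j)+O(1)=O(d).
\]
Write $\Lambda=\log n/\log d\ge1$. Delivery takes $O(\Lambda)$ steps, slot $j$ takes $O(1+2^{-j}\Lambda)$ steps, and $J=O(1+\log\Lambda)$. So a round takes $O(\Lambda)$ steps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For the finitely many $n$ not covered by Lemma~\ref{lem:address}, use Theorem~\ref{thm:load} with $d=2$. Otherwise take $J=2$ and $d_1=d_2=\lceil n^\epsilon\rceil$. Use the address test in slot $1$ and the exact test in slot $2$, with $\pi_2=\nu^{-2}$. Again \eqref{eq:param} holds and Proposition~\ref{prop:eq} applies.

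The trees have depth $O(1/\epsilon)$, so the latency is $O(1)$. Since $\pi_2=O(n^{-2}\log^4n)$, a round has load
\[
O(n^\epsilon)+O(\log^2n)+\pi_2\,O(n\log n)=O(n^\epsilon).
\]
A tree has $n-1$ edges, so the expected total number of bits in a round is
\[
O(n)+\pi_2\,O(n^2\log n)=O(n).
\]
Finally, let the dealer rename the players by a uniformly random cyclic shift, which it includes in every share. Proposition~\ref{prop:eq} holds for each shift. Each player's expected number of bits is now $1/n$ of the total, which is $O(1)$.
\end{proof}

\subsection{Some Remarks}\label{sec:remarks}

\subsubsection{The Secret and the Utilities}
If $\Sec$ and $\delta$ vary with $n$, the same proofs multiply the bounds on bits and load by $O(\delta^{-1}\log|\Sec|)$, and the latency by $O(\delta^{-1})$. The protocol of~\cite{DMS} also has $\Theta(1/\delta)$ expected rounds.

Some hypothesis like \eqref{eq:delta} is necessary. Let the secret be uniform, and let $v$ receive $U_v^+$ if it learns and someone else does not, $U_v$ if all learn, and $U_v^-$ otherwise. If $v$ stays silent, the other outputs are independent of $s$. Some value is their unanimous output with probability at most $1/|\Sec|$. Guessing that value gives $\Pr[W]\ge|\Sec|^{-1}\Pr[F]$, which is profitable when $v$'s utility ratio exceeds $|\Sec|+1$.

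\subsubsection{What Is Counted}
As in~\cite{DMS}, the choice of channel is free and a recipient knows who sent each message. The address test uses this to convey information, and its constants are large. Theorem~\ref{thm:load} does not use that test. If headers are charged, Theorem~\ref{thm:main} still gives $O(1)$ expected messages per player. After a deviation, a player may have to send one alarm to each other player.

The shares have bounded length, since there are only $T+1=O(\log n)$ rounds, and their expected length is polylogarithmic in $n$.

\subsubsection{Backwards Induction}
Although the shares are bounded, the endgame has no last iteration, and there is no cryptography that could eventually be broken. So there is no commonly known final round from which cooperation could unravel. Our equilibrium notion concerns histories consistent with the protocol, as in~\cite{KN,DMS}. We do not claim that quitting is a best response after another player has deviated.

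\section{Lower Bounds}\label{sec:lower}

Part (b) is proved by following the spread of information, as in lower bounds for parallel computation~\cite{CDR}. We compare two executions because silence can also carry information.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix a player $v$. Sample the shares of the other players. Given these, sample the pair consisting of the secret and $v$'s share twice, independently. Run the protocol on both deals with the same coins. Each run has the correct distribution. Since $n-1$ shares are independent of the secret, the two secrets are independent samples of $\D$, and differ with probability at least $1-p^*$.

(a) If $v$ sends nothing in either run, the other players have the same outputs in both, so the secrets agree. Hence $v$ sends a message with probability at least $(1-p^*)/2$.

(b) Let $\Lambda$ be the latency and let $\gamma=5/(1-p^*)$. By Markov's inequality, except with probability $4/\gamma<1-p^*$, both runs end within $\gamma\Lambda$ steps and no player sends more than $\gamma d$ messages in either. Fix such a pair of runs with different secrets. Call a player \emph{affected} once its views in the two runs differ. At first only $v$ can be affected. A player becomes affected only when an affected player sends it a message in at least one run. So the number of affected players grows by a factor of at most $1+2\gamma d$ per step. At the end all outputs differ, so $n\le(1+2\gamma d)^{\gamma\Lambda}$.

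(c) Split the players into two sides, of sizes $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$. Call a view of a side \emph{decisive} if it has positive probability and is compatible with only one secret. Initial views are not decisive, and final views are. Let $r\ge1$ be least such that some side has a decisive view after $r$ steps. Call that side $A$ and the other $B$. Fix a halting execution $\omega$ of positive probability that produces this view, and let $s$ be its secret.

The view of $B$ after $r-1$ steps of $\omega$ is not decisive, and its coins for step $r$ are fresh. So there is a halting execution $\omega'$ of positive probability, with a secret $s'\ne s$, in which $B$ has the same view after $r-1$ steps and the same coins in step $r$.

Let $A$ follow the protocol, except that in step $r$ it reads $B$'s messages before sending. If its view is then that of $\omega$, it outputs $s$, and from step $r$ onwards sends $B$ the messages of $\omega'$. This coalition always learns the secret. With positive probability, the execution follows $\omega$ up to the switch and $B$'s later coins are those of $\omega'$. Then the players of $B$ output $s'$. As the players are competitive, every member of $A$ strictly gains.
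\end{proof}

\section{The Case of Absent Players}\label{sec:absent}

For $m$-out-of-$n$ sharing, \cite{DMS} assume that the set of active players is known to those players but not to the dealer. Their scalable protocol needs $m=\Theta(n)$, leaves a gap around the threshold, and has a small probability of failure. These restrictions can be removed if long shares are acceptable.

\begin{corollary}
Let $3\le m\le n$. There is a scheme in which any $m-1$ shares are independent of the secret, and every active set of at least $m$ players learns it with probability $1$, with $O(1)$ expected bits per player and latency $O(1)$. If the active players' utilities satisfy \eqref{eq:delta} with a fixed bound on $\U$, the protocol is an everlasting equilibrium against coalitions of fewer than $m/2$ active players.
\end{corollary}
\begin{proof}
Deal an independent instance of Theorem~\ref{thm:main}, with the same secret, to every set of at least $m$ players. The active players run the instance dealt to their set. A group of fewer than $m$ players misses a member of every instance, so its shares are jointly independent of the secret. For the same reason, a coalition's shares of the unused instances are independent of the secret and of the instance being run. It could have sampled them itself.
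\end{proof}

These shares can be exponentially long, so the corollary is a statement about communication only.

\section{Conclusion}\label{sec:conclusion}

Rational $n$-out-of-$n$ secret sharing with rushing needs only constant expected communication per player and constant latency, even for an exact equilibrium against all minority coalitions. The coalition bound is optimal, and so is the tradeoff between load and latency.

Three questions remain. Can the result for absent players be obtained with short shares? Is constant latency possible, at $O(1)$ bits per player and against coalitions of linear size, without using the identities of senders as passwords? And can the same costs be achieved by a sequential equilibrium, in which the response to a deviation is itself rational?

\begin{thebibliography}{99}

\bibitem{ADGH} I.~Abraham, D.~Dolev, R.~Gonen and J.~Halpern. Distributed computing meets game theory: robust mechanisms for rational secret sharing and multiparty computation. In \emph{PODC}, 2006.

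\bibitem{AL} G.~Asharov and Y.~Lindell. Utility dependence in correct and fair rational secret sharing. In \emph{CRYPTO}, 2009.

\bibitem{Beaver} D.~Beaver. Efficient multiparty protocols using circuit randomization. In \emph{CRYPTO}, 1991.

\bibitem{BGW} M.~Ben-Or, S.~Goldwasser and A.~Wigderson. Completeness theorems for non-cryptographic fault-tolerant distributed computation. In \emph{STOC}, 1988.

\bibitem{BJPY} E.~Boyle, A.~Jain, M.~Prabhakaran and C.-H.~Yu. The bottleneck complexity of secure multiparty computation. In \emph{ICALP}, 2018.

\bibitem{CG} B.~Chor and O.~Goldreich. Unbiased bits from sources of weak randomness and probabilistic communication complexity. \emph{SIAM J. Comput.}, 17(2), 1988.

\bibitem{CDR} S.~Cook, C.~Dwork and R.~Reischuk. Upper and lower time bounds for parallel random access machines without simultaneous writes. \emph{SIAM J. Comput.}, 15(1), 1986.

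\bibitem{DMRS} V.~Dani, M.~Movahedi, Y.~Rodriguez and J.~Saia. Scalable rational secret sharing. In \emph{PODC}, 2011.

\bibitem{DMS} V.~Dani, M.~Movahedi and J.~Saia. Scalable mechanisms for rational secret sharing. arXiv:1205.0581, 2012.

\bibitem{FKN} G.~Fuchsbauer, J.~Katz and D.~Naccache. Efficient rational secret sharing in standard communication networks. In \emph{TCC}, 2010.

\bibitem{GK} S.~D.~Gordon and J.~Katz. Rational secret sharing, revisited. In \emph{SCN}, 2006.

\bibitem{HT} J.~Halpern and V.~Teague. Rational secret sharing and multiparty computation. In \emph{STOC}, 2004.

\bibitem{KOTY} A.~Kawachi, Y.~Okamoto, K.~Tanaka and K.~Yasunaga. General constructions of rational secret sharing with expected constant-round reconstruction. \emph{The Computer Journal}, 60(5), 2017.

\bibitem{KN} G.~Kol and M.~Naor. Games for exchanging information. In \emph{STOC}, 2008.

\bibitem{LT} A.~Lysyanskaya and N.~Triandopoulos. Rationality and adversarial behavior in multi-party computation. In \emph{CRYPTO}, 2006.

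\bibitem{OPRV} S.~J.~Ong, D.~Parkes, A.~Rosen and S.~Vadhan. Fairness with an honest minority and a rational majority. In \emph{TCC}, 2009.

\bibitem{RB} T.~Rabin and M.~Ben-Or. Verifiable secret sharing and multiparty protocols with honest majority. In \emph{STOC}, 1989.

\bibitem{Shamir} A.~Shamir. How to share a secret. \emph{Commun. ACM}, 22(11), 1979.

\bibitem{WC} M.~Wegman and J.~L.~Carter. New hash functions and their use in authentication and set equality. \emph{J. Comput. Syst. Sci.}, 22(3), 1981.

\end{thebibliography}

\end{document}
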